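\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amsfonts,mathrsfs,amssymb}
\usepackage{times,fullpage,hyperref}

\newcommand{\co}{{\mathcal O}}
\newcommand{\cc}{{\mathcal C}}
\newcommand{\sB}{{\mathscr B}}
\newcommand{\se}{{\mathscr E}}
\newcommand{\sh}{{\mathscr H}}
\newcommand{\si}{{\mathscr I}}
\newcommand{\sL}{{\mathscr L}}
\newcommand{\sw}{{\mathscr W}}
\newcommand{\fH}{{\mathfrak H}}
\newcommand{\vp}{\varphi}
\newcommand{\ve}{\varepsilon}
\newcommand{\C}{{\mathbb C}}
\newcommand{\di}{\partial}
\newcommand{\dbar}{\bar\partial}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\dd}{{\mathsf d}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\red}{\hfill$\diamond$}

\theoremstyle{plain}
\newtheorem{thm}{\sc Theorem}
\newtheorem{lem}{\sc Lemma}[section]
\newtheorem{d-thm}[lem]{\sc Theorem}
\newtheorem{prop}[lem]{\sc Proposition}
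\theoremstyle{definition}
\newtheorem{defn}[lem]{\sc Definition}
\newtheorem{ex}[lem]{\sc Example}
\newtheorem{rmk}[lem]{\sc Remark}
\newtheorem{prob}[lem]{\sc Open Problem}

\title{Bargmann-Fock Extension From Singular Varieties of Any Codimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We find the separation condition for extension of weighted-$L^2$ holomorphic functions from a subvariety $W\subset\C^n$ of any pure dimension, with arbitrary singularities. The condition, uniform reducedness, asks that the local equations of every limit of translates of $W$ be limits of local equations of those translates. We prove that a uniformly reduced variety of small density has extension, with no loss in the weight. An algebraic variety, or an analytic curve of density zero, has extension if and only if it is uniformly reduced. For a general $W$, uniform reducedness is equivalent to extension for the weights $k|z|^2$, $k\gg0$, with constants that grow at most exponentially in $k$.
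\end{abstract}

\maketitle

\section*{Introduction}

This article is about the subvarieties $W$ of $\C^n$ on which every holomorphic function of finite weighted $L^2$-norm is the restriction of an entire function of finite norm for the same weight. For $n=1$ they are the uniformly separated sequences of density less than $1$ \cite{seip,sw,quimbo,quimseep}. For smooth hypersurfaces, Ortega-Cerd\`a, Schuster and Varolin \cite{osv} showed that uniform flatness and density less than $1$ are sufficient. Pingali and Varolin \cite{pv} allowed singularities formed by transverse smooth branches. They also showed that uniform flatness is not necessary, and asked what the correct separation condition is. In \cite{pv2} they proposed the characterization of interpolating subvarieties of all dimensions, beginning with the smooth algebraic hypersurfaces; see \cite{mpv,wz} for later work on that case. In higher codimension there are sufficient conditions for uniformly flat submanifolds \cite[\S3.8]{gz}. For singular algebraic varieties, the fundamental principle \cite{ehr} gives extension after a polynomial loss in the weight.

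Here we give a separation condition that makes sense in every codimension and allows every singularity. We prove that it is sufficient at small density, and that it is exactly the right condition for algebraic varieties.

We first fix notation. The Levi form of a function $u$ is $\sL u(z;v)=\sum u_{i\bar j}(z)v_i\bar v_j$. A \emph{weight} is a ${\mathscr C}^2$ function $\vp$ on $\C^n$ such that
\begin{equation}\label{weight}
\ve|v|^2\le \sL\vp(z;v)\le C_\vp|v|^2
\end{equation}
for some $\ve,C_\vp>0$. A \emph{variety} is a closed analytic subset $W\subset\C^n$ of pure dimension $d<n$. We write $q=n-d$, $\si_W$ for the ideal sheaf of $W$, and $\sigma$ for $2d$-dimensional volume. A function on $W$ is holomorphic if it is locally the restriction of an ambient holomorphic function. As in \cite{pv}, let
\[
\sh(\C^n,\vp)=\co(\C^n)\cap L^2(e^{-\vp}dV)\quad\text{and}\quad \fH(W,\vp)=\co(W)\cap L^2(e^{-\vp}d\sigma).
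\]
We call $W$ \emph{interpolating} for $\vp$ if restriction maps the first space boundedly onto the second. The \emph{extension constant} is then the least $C$ such that every $f$ has an extension $F$ with $\|F\|\le C\|f\|$.

Uniform reducedness, for a variety or a family of varieties, is defined in Section \ref{red-section}. Informally, it says that no limit of translates of $W$ has a multiple component or an embedded component. For $d=0$ it is uniform separation. The upper density $D^+(W)$ is defined in Section \ref{density-section}. It vanishes whenever $\sigma(W\cap B(z,R))=o(R^{2d+2})$ uniformly in $z$, and in particular for algebraic $W$.

\begin{thm}\label{suff}
Let $\sw$ be a uniformly reduced family of varieties and let $\ve>0$. There is a $\delta=\delta(\sw,\ve)>0$ such that each $W\in\sw$ with $D^+(W)<\delta$ is interpolating for every weight satisfying \eqref{weight}. In particular, a uniformly reduced variety of density zero is interpolating for all weights.
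\end{thm}

\begin{thm}\label{iff}
Let $W$ be an algebraic variety of any pure dimension, or an analytic curve with $D^+(W)=0$, and let $\vp$ be a weight. Then $W$ is interpolating for $\vp$ if and only if it is uniformly reduced.
\end{thm}

The third result assumes nothing about the density. It shows that uniform reducedness is the separation condition for all varieties.

\begin{thm}\label{large-k}
For any variety $W$ the following are equivalent.
\begin{enumerate}
\item[(i)] $W$ is uniformly reduced.
\item[(ii)] $W$ is interpolating for $k|z|^2$ for all large $k$, with extension constants at most $e^{o(k)}$.
\item[(iii)] For some $A>0$ and infinitely many positive integers $k$, $W$ is interpolating for $k|z|^2$ with extension constant at most $e^{Ak}$.
\end{enumerate}
\end{thm}

Statement (ii) is a non-compact analogue of the subexponential extension theorems for reduced projective subvarieties used in Arakelov geometry \cite{bost,rand}. Norm estimates for polynomial submodules are also the subject of the recent proofs \cite{bd,dft} of the Arveson-Douglas conjecture; we make no use of those.

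Two things are not proved. The threshold $\delta$ comes from a compactness argument, so for hypersurfaces we do not recover the sharp threshold of \cite{osv,pv}. And for transcendental varieties of dimension at least $2$ we obtain only part of the necessity statement from a single weight (Proposition \ref{isolated}).

The proof of Theorem \ref{suff} has a local part and a global part. Locally, $\si_W$ has free resolutions with uniform bounds. Globally, such resolutions can be patched when the curvature of the weight is large at the scale on which they are defined. Small density lets us make the curvature large near $W$, by adding a bounded function to $\vp$, but only in directions that are not nearly tangent to $W$. The main new point is that the remaining directions need very little curvature: if $W$ is almost invariant in some directions, then its resolutions persist, with the same bounds, on ellipsoids that are very long in those directions (Lemma \ref{stretch}). The older tools we use are Beurling's limits of translates \cite{beur}, Douady's privileged neighborhoods \cite{douady}, Skoda's potential \cite{skoda}, and the systems of resolutions of Forster and Knorr \cite{fk}.

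\section{Weighted estimates}

The following lemma is stated in \cite{quimbo,lindholm} for a ball of fixed radius; the general case follows by scaling.

\begin{lem}\label{quimbo}
Let $\vp$ satisfy \eqref{weight}. On every ball of radius $R$ there is a holomorphic function $G$ with $|\vp-2\re G|\le C_nC_\vp R^2$.
\end{lem}

Applying the mean value inequality to $Fe^{-G}$ gives
\begin{equation}\label{mvi}
|F(z)|^2e^{-\vp(z)}\le C\int_{B(z,1)}|F|^2e^{-\vp}dV .
\end{equation}
So restriction to $W$ is bounded whenever $\sup_z\sigma(W\cap B(z,1))<\infty$.

We use H\"ormander's Theorem in the following form \cite[Ch.~VIII]{dem}. On a convex domain, let $\Phi$ be ${\mathscr C}^2$ and strictly plurisubharmonic, and let $\psi$ be plurisubharmonic. Then every $\dbar$-closed $(0,1)$-form $\theta$ for which the right side below is finite can be written $\theta=\dbar w$ with
\[
\int|w|^2e^{-\Phi-\psi}dV\le\int|\theta|^2_\Phi\, e^{-\Phi-\psi}dV,
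\]
where $|\cdot|_\Phi$ is the norm dual to $\sL\Phi$.

\begin{lem}\label{peak}
There are $C,\rho>0$ such that for every $a\in\C^n$ some entire function $p_a$ satisfies
\[
|p_a|^2e^{-\vp}\le Ce^{-\ve|z-a|^2/3}\ \text{ on }\C^n\qquad\text{and}\qquad |p_a|^2e^{-\vp}\ge C^{-1}\ \text{ on }B(a,\rho).
\]
\end{lem}

\begin{proof}
Let $\Phi=\vp-\frac\ve2|z-a|^2$, and take $G$ from Lemma \ref{quimbo} for $\Phi$ on $B(a,1)$. Let $\chi$ be a cut-off function supported in this ball and equal to $1$ on $B(a,\frac12)$. Solve $\dbar w=e^G\dbar\chi$ with $\psi=n\log|z-a|^2$, and put $p_a=\chi e^G-w$. The upper bound follows from \eqref{mvi} for $\Phi$. The lower bound holds because $p_ae^{-G}$ is uniformly bounded on $B(a,1)$ and equals $1$ at $a$.
\end{proof}

\section{Uniform reducedness}\label{red-section}

If the volumes of varieties $W_j$ of dimension $d$ are locally uniformly bounded, then by Bishop's Theorem a subsequence of the currents $[W_j]$ converges to a current $\sum m_i[Z_i]$, with $Z_i$ irreducible and $m_i$ positive integers \cite[\S\S15--16]{chirka}. When the currents converge we write $W_j\to Z$, where $Z=\bigcup Z_i$ (possibly empty). The sets then converge too: the points of $Z$ are limits of points of $W_j$, and a compact set that misses $Z$ misses $W_j$ for large $j$.

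\begin{defn}[Uniform reducedness]
A family $\sw$ of $d$-dimensional varieties is uniformly reduced if the following hold.
\begin{enumerate}
\item[(V)] There is an $M$ such that $\sigma(W\cap B(z,1))\le M$ for all $W\in\sw$ and $z\in\C^n$.
\item[(L)] If $W_j\in\sw$, $a_j\in\C^n$ and $W_j-a_j\to Z$, then every germ $f\in\si_{Z,0}$ \emph{lifts}: on some neighborhood of $0$, $f$ is the uniform limit of holomorphic functions $f_j$ that vanish on $W_j-a_j$.
\end{enumerate}
A variety $W$ is uniformly reduced if the family $\{W\}$ is.\red
\end{defn}

Since the $a_j$ are arbitrary, (L) holds at every point and not only at $0$. The germs that lift form an ideal, so it is enough to test (L) on generators.

\begin{lem}\label{graph}
In the situation of {\rm(L)}, near each smooth point of $Z$ the variety $W_j-a_j$ is, for large $j$, a single graph, and these graphs converge to $Z$.
\end{lem}

\begin{proof}
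Lift $q$ local equations of $Z$ with independent differentials. The lifts cut out a connected graph that contains the nearby part of $W_j-a_j$. That part is non-empty and $d$-dimensional, so it is the whole graph.
\end{proof}

Thus all $m_i$ equal $1$. Conversely, at a smooth point of $Z$ of multiplicity $1$ the $W_j-a_j$ are one-sheeted covers, hence graphs, and (L) holds there.

\begin{ex}\label{examples}
(a) For $d=0$ the definition reduces to uniform separation. Uniformly flat smooth hypersurfaces are uniformly reduced. So is any variety invariant under a lattice of full rank, whatever its singularities, since its limits are its translates.

(b) The curve $\{(t^3,t^4,t^5)\}\subset\C^3$ is not a local complete intersection. Its limits are its translates, the empty set, and lines of multiplicity $1$. It is therefore uniformly reduced, and interpolating by Theorem \ref{iff}.

(c) A hypersurface satisfying (V) is uniformly reduced exactly when its limit divisors are reduced, because Weierstrass polynomials then provide the lifts. Hence $\{xy^2=1\}$, which has the limit $2[y=0]$, is not interpolating; compare \cite{pv2,mpv}. The smooth surface $\{xyz=1\}$ is interpolating, because its limits are defined by non-zero polynomials of degree at most $1$ in each variable, and these have no repeated factors. It is not uniformly flat, since $\{xy=0\}$ is one of its limits. So uniform flatness is not necessary even for smooth algebraic hypersurfaces, as had been conjectured (see \cite{wz}).

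(d) In higher codimension the multiplicities do not decide the matter. In $\C^4$, with coordinates $(t,x,y,w)$, consider the smooth surface
\[
W=\{y=w=0\}\cup\{x=0,\ tw=1\}.
\]
All its limit currents have multiplicity $1$, and $W-(j,0,0,0)\to\{w=xy=0\}$. A function vanishing on $W-(j,0,0,0)$ vanishes at $0$ and at $(0,0,0,1/j)$, so any limit $f$ of such functions has $\di f/\di w(0)=0$. Thus $w$ does not lift, and $W$ is not interpolating for any weight.\red
\end{ex}

\section{Density}\label{density-section}

At a smooth point of $W$, let $v^\perp$ be the component of $v\in\C^n$ orthogonal to $W$.

\begin{defn}
The density tensor of $W$ is the Hermitian form
\[
\Upsilon_r(z;v)=\Upsilon^W_r(z;v)=\int_{W\cap B(z,r)}|v^\perp|^2d\sigma .
\]
The upper density $D^+(W)$ is the infimum of those $\delta>0$ for which some bounded function $u$ satisfies $\Upsilon_1(\cdot\,;v)\le\delta|v|^2+\sL u(\cdot\,;v)$, in the sense of distributions, for all $v$.\red
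\end{defn}

\begin{rmk}
For a hypersurface, $\Upsilon_r$ is a multiple of the total density tensor of \cite{osv}, and $D^+(W)$ is a dimensional constant times the upper density defined there for the weight $|z|^2$. We will not need this. The use of a bounded auxiliary function follows Ohsawa \cite{ohsawa}.\red
\end{rmk}

Suppose $D^+(W)<\delta$. Convolving with a mollifier supported in $B(0,\frac12)$, we get a smooth function $u$, bounded together with each of its derivatives, such that
\begin{equation}\label{smooth-density}
\Upsilon_{1/2}(z;v)\le\delta|v|^2+\sL u(z;v).
\end{equation}
Taking the trace gives (V). Moreover, $|v^\perp|^2d\sigma$ is the restriction to $W$ of a constant $(d,d)$-form. So every limit $Z$ of translates of $W$ also satisfies \eqref{smooth-density}, with a limit of translates of $u$ in place of $u$.

We now introduce a version of Skoda's potential. Fix a smooth non-increasing function $\chi$ with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[1,\infty)$. For $\tau,R>0$ put
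\[
\kappa(t)=-\int_t^\infty\frac{\chi(s/R^2)}{(\tau+s)^{d+1}}\,ds\qquad\text{and}\qquad u_{\tau,R}(\zeta)=\int_W\kappa(|z-\zeta|^2)\,d\sigma(z).
\]

\begin{lem}\label{skoda}
We have
\[
\sL u_{\tau,R}(\zeta;v)\ge(d+1)\int_{W\cap B(\zeta,R/2)}\frac{\tau|v^\perp|^2\,d\sigma(z)}{(\tau+|z-\zeta|^2)^{d+2}}-\frac{C_n}{R^{2d+2}}\Upsilon_R(\zeta;v).
\]
\end{lem}

\begin{proof}
Let $\omega=\frac{\ii}2\di\dbar|z|^2$. Pull back the form $\kappa(|\cdot|^2)\omega^d/d!$ to $W\times\C^n$ by $(z,\zeta)\mapsto z-\zeta$ and integrate over $W$; the result is $u_{\tau,R}$. Both operations commute with $\di\dbar$, since $[W]$ is closed. The differential of our map sends $T_zW\times\C v$ to $\Pi=T_zW+\C v$ with real Jacobian $|v^\perp|^2$. Therefore $\sL u_{\tau,R}(\zeta;v)$ is the integral over $W$ of $|v^\perp|^2$ times the trace over $\Pi$ of the Levi form of $\kappa(|\cdot|^2)$ at $z-\zeta$. Write $t=|z-\zeta|^2$. Since $\kappa''\le0$, this trace is at least
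\[
(d+1)\kappa'(t)+t\kappa''(t)=\frac{(d+1)\tau\chi(t/R^2)}{(\tau+t)^{d+2}}+\frac{t\chi'(t/R^2)}{R^2(\tau+t)^{d+1}} .
\]
The last term is $O(R^{-2d-2})$ and vanishes for $t\ge R^2$.
\end{proof}

Taking $\tau=1$ gives the following.

\begin{prop}\label{volume}
For every $R\ge2$, $D^+(W)\le C_nR^{-2d-2}\sup_z\sigma(W\cap B(z,R))$.
\end{prop}

An algebraic variety has $\sigma(W\cap B(z,R))\le C_n(\deg W)R^{2d}$, and so its density is zero.

\section{Proof of Theorem \ref{suff}}

\subsection{Flat convergence}

For a compact convex polycylinder $K$, let $\sB(K)$ be the algebra of continuous functions on $K$ that are holomorphic in the interior, with the sup norm. We need Douady's theorem on privileged neighborhoods, applied to the cokernel of $A$.

\begin{d-thm}\cite[\S7]{douady}\label{douady}
Let $\co^t\xrightarrow{H}\co^s\xrightarrow{A}\co^m$ be exact near $0$. There are arbitrarily small compact convex polycylinders $K$, with $0$ in their interior, such that $\sB(K)^t\to\sB(K)^s\to\sB(K)^m$ is exact and both maps have closed, complemented images.
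\end{d-thm}

\begin{lem}\label{stable}
Let $H$, $A$ and $K$ be as above, and let $U\supset K$ be a ball. There are $\eta,C>0$ with the following property. Suppose $H'$ and $A'$ are holomorphic on $U$, are within $\eta$ of $H$ and $A$ on $K$, and satisfy $A'H'=0$. Then for each $f\in\sB(K)^s$ there is a $g\in\sB(K)^t$ with
\begin{equation}\label{star}
\|g\|\le C\|f\|\qquad\text{and}\qquad\|f-H'g\|\le C\|A'f\|.
\end{equation}
Moreover, $\ker A'=\im H'$ as sheaves on the interior of $K$.
\end{lem}

\begin{proof}
By the Open Mapping Theorem, \eqref{star} holds for the pair $(H,A)$, say with constant $C_0$. For small $\eta$, the same $g$ gives a vector $f_1=f-H'g$ with $A'f_1=A'f$ and $\|f_1\|\le C_0\|A'f\|+\frac12\|f\|$. Repeat this step as long as $\|f_i\|>4C_0\|A'f\|$. Each step reduces the norm by a factor $\frac34$, so summing the corrections gives \eqref{star} with $C=4C_0$. The last assertion follows because, by Cartan's Theorem A, the sheaf $\ker A'$ is generated by its sections over $U$.
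\end{proof}

\begin{defn}
Let the holomorphic matrices $A_j$ converge uniformly to $A$ near $0$. The convergence is \emph{flat} if every germ $f$ at $0$ with $Af=0$ is, near $0$, a uniform limit of holomorphic $f_j$ with $A_jf_j=0$.\red
\end{defn}

For example, the convergence is flat if there are matrices $H_j\to H$ with $A_jH_j=0$ and $\ker A=\im H$ at $0$.

\begin{lem}\label{flat}
The convergence $A_j\to A$ is flat if and only if the following holds.
\begin{enumerate}
\item[(D)] For each small ball $U$ about $0$ there are a smaller ball $U'$ and a constant $C$ such that, for large $j$, every bounded section $F$ of the sheaf $\im A_j$ over $U$ equals $A_jf$ on $U'$, with $\sup_{U'}|f|\le C\sup_U|F|$.
\end{enumerate}
In that case, if the columns of $H$ generate $\ker A$ at $0$, then there are $H_j\to H$ flatly such that $\im H_j=\ker A_j$ on a fixed neighborhood of $0$ for large $j$.
\end{lem}

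\begin{proof}
Assume (D), and let $Af=0$. Then $A_jf\to0$, so $A_jf=A_jf_j$ with $f_j\to0$ on a fixed ball, and $f-f_j$ is the required sequence.

Now assume flatness. Lifting the columns of $H$ gives $H_j\to H$ with $A_jH_j=0$, and Lemma \ref{stable} gives $\im H_j=\ker A_j$ near $0$. Take $K\subset U$ from Theorem \ref{douady}. By Cartan's Theorem B we can write $F=A_jf$ on $U$. Replacing $f$ by $f-H_jg$ as in \eqref{star} proves (D). Applying \eqref{star} to $f\in\ker A_j$ proves (D) for the $H_j$, so they too converge flatly.
\end{proof}

\subsection{Local extensions}

Let $\Delta=\Delta'\times\Delta''\subset\C^d\times\C^q$, where $\Delta'$ is a bounded convex neighborhood of $0$ and $\Delta''$ is a polydisk centered at $0$. Let $V$ be a $d$-dimensional subvariety of $\Delta$ contained in $\Delta'\times\frac12\Delta''$. It is a branched cover of $\Delta'$, with fibers $w^1(z'),\dots,w^\mu(z')$. We say that $V$ is \emph{in general position} if each coordinate $z''_i$ takes $\mu$ different values on some fiber, and hence on the generic one. For $f\in\co(V)$ put
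\[
P_i(z)=\prod_{\nu}(z''_i-w^\nu_i(z')),\qquad
\se f(z)=\sum_\nu f(z',w^\nu(z'))\prod_{i=1}^q\prod_{\nu'\ne\nu}(z''_i-w_i^{\nu'}(z')),\qquad h=\se1 .
\]
These functions are holomorphic on $\Delta$ by Riemann's extension theorem. We call $A=(h,P)=(h,P_1,\dots,P_q)$ the \emph{row} of $V$, and we write $(P)$ for the ideal sheaf generated by the $P_i$.

\begin{lem}\label{row}
Let $V$ be in general position. A germ $F$ lies in $\si_V$ if and only if $hF\in(P)$. For $f\in\co(V)$, the function $\se f$ is a section of $\im A$, and if $\se f=hF+Pg$ on an open set then $F=f$ on $V$ there.
\end{lem}

\begin{proof}
Let $X=\{P=0\}$. Its generic fiber is a grid of $\mu^q$ points. If a function on $\Delta$ vanishes on $X$, then its remainder under successive Weierstrass division by the $P_i$ has degree less than $\mu$ in each $z_i''$ and vanishes on these grids, so it is zero. Hence $(P)=\si_X$. At a point of a generic grid that is not in $V$ we have $\se f=h=0$. At a point of a generic grid that is in $V$ we have $\se f=hf$ and $h\ne0$. Such points are dense in $X$, and all the assertions follow.
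\end{proof}

Note that if rows $(h_j,P_j)$ converge, then the $P_j$ converge flatly. Indeed, the components of their limit are monic polynomials in distinct variables, so the relations among them are generated by the Koszul relations, and these lift.

\begin{lem}\label{local}
Let $V_j\subset\Delta$ be in general position with a fixed number of sheets, and suppose that their rows $A_j$ converge flatly. Then there are a neighborhood $U$ of $0$ and a constant $C$ such that the following hold for large $j$.
\begin{enumerate}
\item[(a)] Each $f\in\co(V_j)$ has an extension $F$ from $V_j\cap U$ to $U$ with $\sup_U|F|^2\le C\int_{V_j}|f|^2d\sigma$.
\item[(b)] On $U$ there is a resolution
\begin{equation}\label{res}
0\to\co^{s_n}\to\dots\to\co^{s_0}\to\si_{V_j}\to0,
\end{equation}
with ranks independent of $j$. Its matrices converge uniformly to those of a complex $0\to\co^{s_n}\to\dots\to\co^{s_0}\to\co$ that is exact at the origin.
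\end{enumerate}
\end{lem}

\begin{proof}
Projection to $\Delta'$ does not increase volume, so $\int_\Delta|\se_jf|^2dV\le C\int_{V_j}|f|^2d\sigma$. The mean value inequality bounds $\se_jf$ near $0$, and (a) follows from (D) and Lemma \ref{row}.

For (b), take $H_j\to H$ from Lemma \ref{flat}, and let $G_j$ be the first row of $H_j$. By Lemma \ref{row}, $\im G_j=\si_{V_j}$ near $0$. We check (D) for the $G_j$. If $F\in\si_{V_j}$ is bounded by $1$, then (D) for the $P_j$ gives a uniformly bounded $g$ with $h_jF+P_jg=0$. Next, (D) for the $H_j$ gives a uniformly bounded $f$ with $(F,g)=H_jf$, and then $F=G_jf$. So the $G_j$ converge flatly. By the syzygy theorem, their limit is the first map of a free resolution of length at most $n$ at the origin. Lift that resolution one map at a time by Lemma \ref{flat}.
\end{proof}

\begin{rmk}\label{complete}
A constant sequence converges flatly, so (a) applies near any point of a fixed variety. It follows that $\fH(W,\vp)$ is complete. Hence the extension constant of an interpolating variety is finite.\red
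\end{rmk}

\subsection{Long ellipsoids}

From now on $\sw$ is a uniformly reduced family and $M$ is the constant in (V). Put $\lambda=\sqrt{2n(1+M)}$ and $\gamma=\lambda e^\lambda$.

\begin{defn}
A \emph{model} is a variety $V=L^{-1}(W-a)$, where $W\in\sw$, $a\in\C^n$, and $L$ is a complex linear map such that for all $w\in\C^n$,
\[
|Lw|\ge|w|\qquad\text{and}\qquad\Upsilon_1^W(z;Lw)\le\gamma^2|w|^2\ \text{ whenever }|z-a|\le2\|L\|.
\]
No upper bound on $\|L\|$ is imposed.\red
\end{defn}

\begin{lem}\label{stretch}
Let $V_j$ be a sequence of models and let $r>0$. Then some subsequence satisfies the conclusions of Lemma \ref{local}, with $V_j\cap B(0,r)$ in place of $V_j$ in {\rm(a)}.
\end{lem}

\begin{proof}
\emph{Step 1: normalization.} Write $V_j=L_j^{-1}(W_j-a_j)$. The conclusions are not affected by a convergent sequence of unitary changes of variable. By the singular value decomposition we may therefore assume, along a subsequence, that
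\[
L_j(x,y)=S_j(\ell_jx,y),\qquad(x,y)\in\C^e\times\C^{n-e}.
\]
Here $S_j$ converges to an invertible map, and $\ell_j$ is a diagonal matrix whose diagonal entries all tend to $\infty$. (We allow $e=0$.) For $x\in\C^e$ let
\[
Y_{j,x}=S_j^{-1}(W_j-a_j)-(\ell_jx,0)=\{(\xi,y)\ ;\ (x+\ell_j^{-1}\xi,y)\in V_j\}.
\]
We may assume that $Y_{j,0}\to Z$. In Steps 2--4, limits are taken as $(j,x)\to(\infty,0)$.

\emph{Step 2: $Y_{j,x}\to Z$, and $Z$ is a cylinder.} There is nothing to prove if $e=0$, so assume $\|L_j\|\to\infty$. Let $\beta$ be a test form of degree $2d$ supported in a ball $B(p,1)$, and let $v=L_j(x,0)$. By Cartan's formula for the Lie derivative and Stokes' Theorem,
\[
\frac{d}{dt}\int_{W_j-a_j-tv}\beta=-\int_{W_j-a_j-tv}\iota_vd\beta .
\]
The tangential part of $v$ does not contribute, since $d\beta$ has degree $2d+1$. By the Cauchy-Schwarz Inequality the right side is at most $C_\beta M^{1/2}\,\Upsilon_1^{W_j}(a_j+tv+p;v)^{1/2}$ in absolute value. For $0\le t\le1$, $|x|\le1$ and large $j$, this is at most $C_\beta M^{1/2}\gamma|x|$. Integrating in $t$ shows that $Y_{j,x}\to Z$. Taking $x=\ell_j^{-1}\xi$ with $\xi$ fixed gives $Z-(\xi,0)=Z$, so $Z=\C^e\times Z_0$.

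If $0\notin Z$, it follows that the $V_j$ eventually miss a fixed neighborhood of $0$, and the lemma is trivial. So assume $0\in Z$. Since the $S_j$ converge, (L) and Lemma \ref{graph} apply to every sequence $Y_{j,x}\to Z$.

\emph{Step 3: the rows.} Choose linear coordinates $y=(y',y'')\in\C^{d-e}\times\C^q$ and a small polydisk $\Delta_0=\Delta_0'\times\Delta''$ such that $Z_0\cap\overline{\Delta_0}\subset\overline{\Delta'_0}\times\frac13\Delta''$ and $Z_0\cap\Delta_0$ is in general position. Let $A(y)$ be its row. By Step 2 there is a small $\rho>0$ such that, for large $j$, the part of $V_j$ in
\[
\Delta=\{|x|<\rho\}\times\Delta_0\subset B(0,r)
\]
has $y''\in\frac12\Delta''$. It is thus a branched cover of $\{|x|<\rho\}\times\Delta'_0$, with some row $A_j(x,y)$. By Lemma \ref{graph} the generic fibers of $Y_{j,x}$ converge to those of $Z$. So for large $j$, $V_j$ has as many sheets as $Z$ and is in general position. By Vitali's Theorem the row of $Y_{j,x}$, which is $A_j(x+\ell_j^{-1}\xi,y)$, converges to $A(y)$ locally uniformly.

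\emph{Step 4: lifting relations on each slice.} Let the columns of $H(y)$ generate the kernel of $A=(h,P)$ near $y=0$. Let $(f,g)$ be one of these columns, and take any sequence $(j,x)\to(\infty,0)$. Write $(h',P')$ for the row of $Y_{j,x}$. By Lemma \ref{row}, $f$ vanishes on $Z$, so (L) provides functions $f'\to f$ vanishing on $Y_{j,x}$. Then $h'f'+P'g$ lies in $(P')$ and tends to $0$. By (D) it equals $P'g'$ with $g'\to0$. Thus $(f',g-g')$ is a relation of $(h',P')$ that tends to $(f,g)$. Now restrict to $\xi=0$, and define
\[
\eta_t(j,x)=\inf\Big\{\sup_{|y|<t}|H'-H|\ ;\ H'\text{ is holomorphic on }\{|y|<t\},\ A_j(x,\cdot)H'=0\Big\}.
\]
We have shown that along each sequence, $\eta_t\to0$ for some $t>0$.

In fact one $t$ works for all sequences. Otherwise, for each large $m$ there is a sequence along which $\eta_{1/m}$ is bounded away from $0$, and we may assume that all its terms have $j\ge m$ and $|x|\le1/m$. The union of these sequences is one sequence tending to $(\infty,0)$, and no $t$ works for it because $\eta_t$ increases with $t$.

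\emph{Step 5: making the lifts holomorphic in $x$.} Take $K\subset\Delta_0\cap\{|y|<t\}$ from Theorem \ref{douady} for the pair $(H,A)$. Write $\sB(K)^{q+1}=\ker A\oplus X$ with $X$ closed, and let $\pi$ be a bounded projection of $\sB(K)$ onto $\im A$. Shrink $\rho$ and take $j$ large. For $|x|<\rho$ the operator $A'=A_j(x,\cdot)$ is then close to $A$, so $\pi A'|_X:X\to\im A$ is invertible. The operator
\[
Q_j(x)=1-(\pi A'|_X)^{-1}\pi A'
\]
is a projection onto $\ker\pi A'$. It is uniformly bounded and holomorphic in $x$.

We claim that $\ker\pi A'=\ker A'$. By Step 4 there is an $H'$ close to $H$ with $A'H'=0$. The map $(g,f_1)\mapsto H'g+f_1$, with $f_1\in X$, is onto $\sB(K)^{q+1}$, because it is close to the surjection $(g,f_1)\mapsto Hg+f_1$. If $f=H'g+f_1$ and $\pi A'f=0$, then $\pi A'f_1=0$. So $f_1=0$ and $A'f=0$, which proves the claim.

Let $H_j(x,\cdot)$ be the matrix obtained by applying $Q_j(x)$ to the columns of $H$. Then the $H_j$ are holomorphic and uniformly bounded on a fixed neighborhood of $0\in\C^n$, and they satisfy $A_jH_j=0$ and $H_j(0,\cdot)\to H$. Along a subsequence, $(H_j,A_j)$ converges to a complex $(H_\infty,A_\infty)$ whose restriction to $x=0$ is the exact complex $(H,A)$.

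If a complex of finite free $\co_0$-modules is exact at some term modulo a coordinate $x_i$, then its homology ${\mathcal H}$ at that term satisfies ${\mathcal H}=x_i{\mathcal H}$, and so vanishes by Nakayama's Lemma. Using this $e$ times gives $\ker A_\infty=\im H_\infty$ at $0$. Therefore $A_j\to A_\infty$ flatly, and Lemma \ref{local} applies.
\end{proof}

\begin{d-thm}\label{uniform}
There are constants $r_0\in(0,1]$ and $C_0$ such that every model $V$ has a resolution \eqref{res} on $B(0,r_0)$ whose ranks and matrices are bounded by $C_0$ and which has the following property. For each $r\in(0,r_0]$ there are $r'\in(0,r)$ and $C_r$, independent of $V$, such that:
\begin{enumerate}
\item[(a)] each $f\in\co(V\cap B(0,r))$ has an extension $F$ to $B(0,r')$ with $\sup|F|^2\le C_r\int_{V\cap B(0,r)}|f|^2d\sigma$;
\item[(b)] each bounded section $F$, over $B(0,r)$, of the image of one of the maps in \eqref{res} has a preimage on $B(0,r')$ bounded by $C_r\sup|F|$.
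\end{enumerate}
\end{d-thm}

\begin{proof}
If (a) failed, models violating it with $r'=1/j$ and $C_r=j$ would contradict Lemma \ref{stretch}.

Call a resolution \emph{$m$-good} if it is defined on $B=B(0,1/i)$ for some integer $i\le m$, its ranks and matrices are bounded by $m$, and every complex on $B$ with the same ranks that is within $1/m$ of it on $\frac12B$ is exact at the origin. By Lemmas \ref{stretch} and \ref{stable}, every sequence of models has a subsequence with $m$-good resolutions for some fixed $m$. Hence one $m$ serves for all models. Choose an $m$-good resolution for each model, and put $r_0=1/m$ and $C_0=m$.

Any sequence of these resolutions has a convergent subsequence, and the limit is exact at the origin because they are $m$-good. So along that subsequence all the matrices converge flatly. A sequence violating (b) with $r'=1/j$ and $C_r=j$ would thus contradict (D).
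\end{proof}

\subsection{The patching process}

Fix $W\in\sw$ and $\ell\ge1$. For $a\in\C^n$ define a norm on $\C^n$ by
\[
\|v\|_a^2=\ell^{-2}|v|^2+\sup_ze^{-|z-a|/\ell}\,\Upsilon_1(z;v).
\]
Then $\ell^{-2}|v|^2\le\|v\|_a^2\le(1+M)|v|^2$ and $\|v\|_b^2\le e^{|a-b|/\ell}\|v\|_a^2$. By John's ellipsoid theorem there are complex linear maps $L_a$ with
\[
\sqrt{1+M}\,|w|\le\|L_aw\|_a\le\lambda|w|.
\]
It follows that $|w|\le|L_aw|\le\lambda\ell|w|$, that $L_a^{-1}(W-a)$ is a model, and that
\begin{equation}\label{slow}
\|L_b^{-1}L_a\|\le\gamma\quad\text{whenever }|a-b|\le2\lambda\ell .
\end{equation}
So Theorem \ref{uniform} holds on the ellipsoids $E_a(r)=a+L_aB(0,r)$, with constants that do not depend on $a$, $W$ or $\ell$.

\begin{d-thm}\label{patch}
For each $r\in(0,r_0]$ there is a $k_0=k_0(\sw,r)$, independent of $\ell$, with the following property. Suppose that $\vp$ is a weight and $u$ is a bounded smooth function such that
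\begin{equation}\label{curv}
\sL(\vp+u)(z;v)\ge k_0\|v\|_z^2 .
\end{equation}
Then $W$ is interpolating for $\vp$, with extension constant at most
\[
C'\exp\big(CC_\vp\ell^2r^2+\sup|u|\big),
\]
where $C=C(\sw)$ and $C'=C'(\sw,r,\ell)$.
\end{d-thm}

\begin{proof}
Restriction is bounded by (V) and \eqref{mvi}, so we only have to construct extensions.

\emph{Step 1: the cover.} For small $s>0$ choose a maximal set $\Gamma\subset\C^n$ such that the $E_\alpha(s/4\gamma)$, $\alpha\in\Gamma$, are disjoint, and put $U_\alpha=E_\alpha(s)$. By \eqref{slow}, the sets $E_\alpha(s/2)$ cover $\C^n$. Comparing volumes shows that each $U_\alpha$ meets at most $N=N(n,M)$ of the $U_\beta$. Normalizing a family of cut-off functions gives a partition of unity $\{\chi_\alpha\}$ subordinate to $\{U_\alpha\}$ with
\begin{equation}\label{chi}
|d\chi_\alpha(z)v|\le Cs^{-1}\|v\|_z .
\end{equation}

A \emph{simplex} is a non-empty set $I\subset\Gamma$ with $U_I=\bigcap_{\alpha\in I}U_\alpha\ne\emptyset$. Pick $a_I\in U_I$, with $a_{\{\alpha\}}=\alpha$, and write $E_I=E_{a_I}$. By \eqref{slow}, for simplices $J\subset I$ and $4s\le t\le1$,
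\begin{equation}\label{nest}
U_I\subset E_I(2\gamma s),\qquad E_I(t)\subset E_J(2\gamma t),\qquad E_J(t)\subset E_I(2\gamma t).
\end{equation}

Steps 2, 3 and 5 below use Theorem \ref{uniform} and \eqref{nest} a number of times that is bounded in terms of $n$ and $N$. Each use shrinks the radius and enlarges the bounds in a way that depends only on $\sw$ and on the previous radius. The resulting radii and bounds, which we call \emph{uniform}, are therefore determined before $s$ is chosen. We fix $s=s(\sw,r)$ so small that $4\gamma s$ is less than all of these radii.

\emph{Step 2: compatible resolutions.} By induction on $|I|$ we construct a finite free resolution $\pi:(R_I,\dd)\to\si_W$ on an ellipsoid $E_I(t)$ of uniform radius. It will have uniformly bounded ranks and matrices, and it will satisfy Theorem \ref{uniform}(b) with uniform constants. As a graded module it will have the form
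\[
R_I=\bigoplus_{\emptyset\ne J\subset I}M_J ,
\]
and for $J\subset I$ the summand $R_J$ will be a subcomplex, with its own augmentation.

Suppose this has been done for the proper subsets of $I$. Then $Q=\bigoplus_{J\subsetneq I}M_J$ is a free complex with an augmentation to $\si_W$. (It is zero if $|I|=1$.) Let $S$ be the resolution given by Theorem \ref{uniform} at $a_I$. Applying (b) to basis vectors, one degree at a time, we obtain a uniformly bounded chain map $\psi:Q\to S$ compatible with the augmentations. Let $R_I$ be its mapping cylinder:
\[
R_{I,p}=Q_p\oplus Q_{p-1}\oplus S_p,\qquad \dd(f,f',g)=(\dd f+f',\,-\dd f',\,\dd g-\psi f'),
\]
with $\pi(f,g)=\pi f+\pi g$ in degree $0$. It contains $Q$ as a subcomplex. It retracts onto $S$ by $(f,f',g)\mapsto\psi f+g$, and the map $(f,f',g)\mapsto(0,f,0)$ is a homotopy between this retraction and the identity. So $R_I$ is a resolution, and it inherits (b) from $S$.

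If $J\subset I$, the inclusion $R_J\to R_I$ induces the identity on $\si_W$, so its mapping cone is exact. Using (b) once for $R_J$ and once for $R_I$, we find bounded primitives for the bounded cycles of the cone. We can therefore define a contracting homotopy $h$ of the cone on basis vectors $e$, by induction on the degree, taking for $he$ a primitive of $e-h\dd e$. Its matrices are holomorphic and uniformly bounded on $U_I$.

\emph{Step 3: local primitives with pointwise bounds.} Order $\Gamma$. Let $\cc^m$ be the space of families $c=(c_I)$ in which $c_I$ is a smooth section of $R_{I,|I|-1-m}$ over $U_I$. Terms of negative degree are zero. For $I=\{\alpha_0<\dots<\alpha_p\}$ put
\[
(bc)_I=\sum_{i}(-1)^ic_{I\setminus\{\alpha_i\}}+(-1)^p\dd c_I ,
\]
with $c_\emptyset=0$. Then $b:\cc^m\to\cc^{m+1}$ satisfies $b^2=0$, and it commutes with multiplication by smooth functions on $\C^n$. Let $|c|^2(z)$ be the sum of $|c_I(z)|^2$ over the $I$ with $z\in U_I$.

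Let $c\in\cc^1$ be holomorphic with $bc=0$. We claim that over each $U_\alpha$ there is a holomorphic $x^\alpha\in\cc^0$ with
\begin{equation}\label{pointwise}
bx^\alpha=c\qquad\text{and}\qquad|x^\alpha|\le C|c|\ \text{ at each point of }U_\alpha,
\end{equation}
where $C$ is uniform. Over $U_\alpha$, the families whose $\{\alpha\}$-component vanishes form a subcomplex, and it contains $\cc^1$. The remaining simplices that meet $U_\alpha$ come in pairs $(J,J\cup\{\alpha\})$ with $\alpha\notin J$, and both components of a pair are defined on $U_{J\cup\{\alpha\}}$. On this subcomplex $b=b_0+b_1$, where $b_1$ increases $|J|$ and $b_0$ preserves each pair. On a pair, $b_0$ is up to signs the differential of the cone of $R_J\to R_{J\cup\{\alpha\}}$. Step 2 therefore gives an $h$ that preserves the pairs and satisfies $b_0h+hb_0=1$. Then
\[
bh+hb=1+\nu,\qquad\text{where }\nu=b_1h+hb_1\text{ and }\nu^N=0 .
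\]
Since $1+\nu$ commutes with $b$, the family $x^\alpha=h(1+\nu)^{-1}c$ satisfies \eqref{pointwise}.

\emph{Step 4: a global primitive.} Let $\Phi=\vp+u$ and $\|c\|^2=\int|c|^2e^{-\Phi}dV$. Let $c$ be as in Step 3 with $\|c\|<\infty$. The family $x=\sum\chi_\alpha x^\alpha$ satisfies $bx=c$ and $\|x\|\le C\|c\|$. By \eqref{curv}, \eqref{chi} and \eqref{pointwise},
\[
|\dbar x|_\Phi\le Cs^{-1}k_0^{-1/2}|c| .
\]
H\"ormander's Theorem, applied to each entry of each $x_I$ on the convex set $U_I$, gives $y\in\cc^0$ with $\dbar y=\dbar x$ and $\|y\|\le Cs^{-1}k_0^{-1/2}\|c\|$. Now $x-y$ is holomorphic, and $c-b(x-y)=by$ is a holomorphic cocycle. The operator $b$ is uniformly bounded, so we can choose $k_0=k_0(\sw,r)$ such that $\|by\|\le\frac12\|c\|$. Iterating and summing, we obtain a \emph{holomorphic} $x\in\cc^0$ with
\begin{equation}\label{global}
bx=c\qquad\text{and}\qquad\|x\|\le C\|c\| .
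\end{equation}

\emph{Step 5: the extension.} Let $f\in\fH(W,\vp)$. Theorem \ref{uniform}(a) extends $f$ from $W\cap E_\alpha(r)$ to a function $F_\alpha$ on an ellipsoid of uniform radius. We build a holomorphic cocycle $c\in\cc^1$ by induction on $|I|$, using (b). For $I=\{\alpha<\beta\}$ solve $\pi c_I=F_\beta-F_\alpha$. For $|I|\ge3$, the equation $(bc)_I=0$ asks for a preimage under $\dd$ of $\pm\sum(-1)^ic_{I\setminus\{\alpha_i\}}$. This sum is annihilated by $\pi$ if $|I|=3$, and by $\dd$ if $|I|>3$, because the \v Cech differential has square zero. So the equation can be solved.

Each of these steps takes place in an ellipsoid of diameter at most $2\lambda\ell r$. We multiply the data by $e^{-G}$ before each step, and the result by $e^G$ after it, with $G$ from Lemma \ref{quimbo}. In this way we obtain
\[
\sup_{U_I}|c_I|^2e^{-\vp}\le C'e^{CC_\vp\ell^2r^2}\sum_{\alpha\in I}\int_{W\cap E_\alpha(r)}|f|^2e^{-\vp}d\sigma ,
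\]
and the same bound for $F_\alpha$ on $U_\alpha$. The $E_\alpha(r)$ have bounded overlap. Hence $\|c\|$ and $(\sum_\alpha\int_{U_\alpha}|F_\alpha|^2e^{-\vp}dV)^{1/2}$ are bounded by multiples of $\|f\|$.

Take $x$ from \eqref{global}. Applying $\pi$ to the components of $bx=c$ with $|I|=2$ gives
\[
F_\beta-F_\alpha=\pi x_{\{\beta\}}-\pi x_{\{\alpha\}}\quad\text{on }U_\alpha\cap U_\beta .
\]
So the functions $F_\alpha-\pi x_{\{\alpha\}}$ fit together into an entire function $F$. Since $\pi$ takes values in $\si_W$, we have $F|_W=f$. The bound on $\|F\|$ follows from the estimates above.
\end{proof}

\subsection{End of the proof of Theorem \ref{suff}}

Let $k_0=k_0(\sw,r_0)$. Choose $\ell\ge1$ with $k_0\ell^{-2}\le\ve/4$, and then $R$ with $k_0Me^{-R/\ell}\le\ve/4$. Cover $B(0,R+1)$ by balls $B(b_i,\frac12)$, $1\le i\le m$. For every $W\in\sw$ we then have
\[
k_0\|v\|_z^2\le\frac\ve2|v|^2+k_0\sum_{i=1}^m\Upsilon_{1/2}(z+b_i;v).
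\]
Put $\delta=\ve/(2k_0m)$. If $D^+(W)<\delta$, take $u$ as in \eqref{smooth-density} and let $\tilde u=k_0\sum_iu(\cdot+b_i)$. Then
\[
k_0\|v\|_z^2\le\ve|v|^2+\sL\tilde u(z;v)\le\sL(\vp+\tilde u)(z;v),
\]
and Theorem \ref{patch} applies.\qed

\begin{rmk}
Some upper bound on the curvature is needed. Let $W=\{xy=0\}$, $\vp=|x|^2+|y|^2+\log|x-y|^2$ and $f=x|_W$. Then $f$ has finite norm. An extension of finite norm would be divisible by $x-y$, and the quotient would equal $1$ on one axis and $0$ on the other. So the conjecture in \cite{pv} on general plurisubharmonic weights is false if singular weights are allowed.\red
\end{rmk}

\section{Interpolating varieties are uniformly reduced}

In this section $W-a_j\to Z$, and lifting refers to this sequence.

\subsection{Necessity for algebraic varieties and for curves}

\begin{lem}\label{entire-lift}
Suppose $W$ satisfies {\rm(V)} and is interpolating for $\vp$. If $F$ is entire, $F|_Z=0$ and $|F|^2\le Ce^{\ve|z|^2/4}$, then the germ of $F$ at $0$ lifts.
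\end{lem}

\begin{proof}
Let $F_j(z)=F(z-a_j)p_{a_j}(z)$, with $p_{a_j}$ from Lemma \ref{peak}. Then
\[
\int_W|F_j|^2e^{-\vp}d\sigma\le C\int_{W-a_j}|F|^2e^{-\ve|z|^2/3}d\sigma .
\]
The right side tends to $0$: on a fixed ball, $\sup_{W-a_j}|F|\to0$, and by (V) the tails are uniformly small. By Remark \ref{complete}, $F_j|_W$ has an extension $\tilde F_j$ with $\|\tilde F_j\|\to0$. The function $F-(\tilde F_j/p_{a_j})(\cdot+a_j)$ is holomorphic on $B(0,\rho)$ and vanishes on $W-a_j$. By \eqref{mvi} it converges uniformly to $F$.
\end{proof}

\begin{prop}\label{isolated}
Suppose $D^+(W)=0$ and $W$ is interpolating for some weight. If $Z$ is smooth in a punctured neighborhood of $0$, then every $f\in\si_{Z,0}$ lifts.
\end{prop}

\begin{proof}
Form the potentials $u_{\tau,1/2}$ of $Z$. As $\tau\downarrow0$ they decrease to a function $\psi_0\le0$ that is smooth off $Z$. Comparison of $Z$ with its tangent plane shows that, near the smooth points of $Z$,
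\[
\psi_0=\Big(\frac{\pi^d}{d!}+o(1)\Big)\log\dist(\cdot,Z)^2
\]
(cf.\ \cite{skoda}). Put $\psi=(q+\frac12)\,d!\,\pi^{-d}\psi_0$. At such points $e^{-\psi}$ is not locally integrable, while $|f|^2e^{-\psi}$ is. By Lemma \ref{skoda}, and by \eqref{smooth-density} for $Z$ with $\delta$ small, there is a bounded smooth $u$ such that $\psi+u+\frac\ve{16}|z|^2$ is plurisubharmonic.

Let $\chi$ be a cut-off function with small support that equals $1$ near $0$, and let $m>n$. Solve $\dbar w=f\dbar\chi$ by H\"ormander's Theorem with the weight
\[
\frac\ve8|z|^2+\psi+u+m\log|z|^2 .
\]
The datum has finite norm because its support avoids $0$ and $Z_{\rm sing}$. The function $F=\chi f-w$ is entire and vanishes on $Z$. By \eqref{mvi} it satisfies $|F|^2\le Ce^{\ve|z|^2/4}$, so it lifts by Lemma \ref{entire-lift}. Moreover, $F-f$ vanishes to order at least $m-n$ at $0$. Since $m$ is arbitrary and the germs that lift form an ideal, Krull's Intersection Theorem shows that $f$ lifts.
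\end{proof}

\begin{proof}[Proof of Theorem \ref{iff}]
In both cases $D^+(W)=0$, by Proposition \ref{volume} in the algebraic case. So (V) holds, and sufficiency is Theorem \ref{suff}. Suppose now that $W$ is interpolating. If $W$ is a curve, then $Z_{\rm sing}$ is discrete and Proposition \ref{isolated} gives (L). If $W$ is algebraic, then $\sigma(Z\cap B(0,R))=O(R^{2d})$, so $Z$ is algebraic by Stoll's Theorem \cite[\S17]{chirka}. Hence $\si_{Z,0}$ is generated by polynomials vanishing on $Z$, and these lift by Lemma \ref{entire-lift}.
\end{proof}

\subsection{Necessity in general}

\begin{proof}[Proof of Theorem \ref{large-k}]
Assume (i), and apply Theorem \ref{patch} with $\ell=1$, $u=0$ and $\vp=k|z|^2$. Condition \eqref{curv} holds once $k\ge(1+M)k_0(\{W\},r)$, and the extension constant is then at most $C'e^{Ckr^2}$. Since $r$ can be taken arbitrarily small, (ii) follows. Clearly (ii) implies (iii).

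Assume (iii). Testing the boundedness of restriction on the functions $e^{k\langle z,a\rangle}$, for one $k$, gives (V). By Cartan's Theorem A it suffices to lift an entire function $f$ that vanishes on $Z$. Let $R^2=8(A+1)$, and let $f_k$ be the Taylor polynomial of $f$ of degree $k$. Since $f$ is entire, $|f-f_k|\le Ce^{-kR^2}$ on $B(0,R)$; here and below $C$ is independent of $k$. For $|z|\ge R$, the maximum principle on lines through $0$ gives $|f_k(z)|\le C(|z|/R)^k$, and so
\[
|f_k(z)|^2e^{-k|z|^2}\le Ce^{-k|z|^2/2}\le Ce^{-kR^2/4}e^{-|z|^2/4}.
\]
Together with (V), these bounds yield
\[
\limsup_{j\to\infty}\int_{W-a_j}|f_k|^2e^{-k|z|^2}d\sigma\le Ce^{-2k(A+1)} .
\]

A translation changes $k|z|^2$ by a pluriharmonic function, so $W-a_j$ has the same extension constant as $W$. Let $k$ be one of the integers in (iii). For large $j$, the restriction of $f_k$ to $W-a_j$ has an extension $F_{j,k}$ with $\|F_{j,k}\|^2\le Ce^{-2k}$. The reproducing formula then gives $|F_{j,k}|^2\le Ck^ne^{-k}$ on $B(0,1)$. The function $f_k-F_{j,k}$ vanishes on $W-a_j$. Letting $k$ tend to infinity slowly enough with $j$, we obtain a lift of $f$.
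\end{proof}

\subsection{What remains}

To pass from a single weight to (L), we needed enough entire functions of small growth vanishing on $Z$. We do not know how to produce them along a positive-dimensional singular locus of a transcendental variety.

\begin{prob}
Let $W$ be a variety of density zero that is interpolating for one weight. Must $W$ be uniformly reduced?
\end{prob}

\begin{thebibliography}{99}

\bibitem[BO-1995]{quimbo} Berndtsson, B.; Ortega Cerd\`a, J., {\it On interpolation and sampling in Hilbert spaces of analytic functions.} J. Reine Angew. Math. 464 (1995), 109--128.

\bibitem[Be-1989]{beur} Beurling, A., {\it The collected works of Arne Beurling, Vol.~2.} Birkh\"auser, 1989.

\bibitem[Bo-2004]{bost} Bost, J.-B., {\it Germs of analytic varieties in algebraic varieties: canonical metrics and arithmetic algebraization theorems.} In Geometric aspects of Dwork theory, de Gruyter, 2004.

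\bibitem[BD-2026]{bd} Bruce, C.; Dor-On, A., {\it A proof of the Arveson-Douglas conjecture.} arXiv:2611.37464.

\bibitem[C-1989]{chirka} Chirka, E. M., {\it Complex analytic sets.} Kluwer, 1989.

\bibitem[De-2012]{dem} Demailly, J.-P., {\it Complex analytic and differential geometry.} Online book, 2012.

\bibitem[DFT-2026]{dft} Ding, L.; Fang, X.; Tang, X., {\it The homogeneous Arveson-Douglas theorem.} arXiv:2611.41335.

\bibitem[Do-1966]{douady} Douady, A., {\it Le probl\`eme des modules pour les sous-espaces analytiques compacts d'un espace analytique donn\'e.} Ann. Inst. Fourier 16 (1966), 1--95.

\bibitem[E-1970]{ehr} Ehrenpreis, L., {\it Fourier analysis in several complex variables.} Wiley-Interscience, 1970.

\bibitem[FK-1971]{fk} Forster, O.; Knorr, K., {\it Ein Beweis des Grauertschen Bildgarbensatzes nach Ideen von B. Malgrange.} Manuscripta Math. 5 (1971), 19--44.

\bibitem[GZ-2015]{gz} Guan, Q.; Zhou, X., {\it A solution of an $L^2$ extension problem with an optimal estimate and applications.} Ann. of Math. 181 (2015), 1139--1208.

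\bibitem[Li-2001]{lindholm} Lindholm, N., {\it Sampling in weighted $L^p$ spaces of entire functions in $\C^n$ and estimates of the Bergman kernel.} J. Funct. Anal. 182 (2001), 390--426.

\bibitem[MPV-2023]{mpv} Mandal, A.; Pingali, V. P.; Varolin, D., {\it Erratum to ``Non-uniformly flat affine algebraic hypersurfaces''.} Nagoya Math. J. (2023).

\bibitem[O-1994]{ohsawa} Ohsawa, T., {\it On the extension of $L^2$ holomorphic functions IV: a new density concept.} In Geometry and analysis on complex manifolds, World Scientific, 1994, 157--170.

\bibitem[OSV-2006]{osv} Ortega-Cerd\`a, J.; Schuster, A.; Varolin, D., {\it Interpolation and sampling hypersurfaces for the Bargmann-Fock space in higher dimensions.} Math. Ann. 335 (2006), 79--107.

\bibitem[OS-1998]{quimseep} Ortega-Cerd\`a, J.; Seip, K., {\it Beurling-type density theorems for weighted $L^p$ spaces of entire functions.} J. Anal. Math. 75 (1998), 247--266.

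\bibitem[PV-2016]{pv} Pingali, V. P.; Varolin, D., {\it Bargmann-Fock extension from singular hypersurfaces.} J. Reine Angew. Math. (2016); arXiv:1403.0817.

\bibitem[PV-2021]{pv2} Pingali, V. P.; Varolin, D., {\it Non-uniformly flat affine algebraic hypersurfaces.} Nagoya Math. J. (2021); arXiv:1810.00895.

\bibitem[R-2006]{rand} Randriambololona, H., {\it M\'etriques de sous-quotient et th\'eor\`eme de Hilbert-Samuel arithm\'etique pour les faisceaux coh\'erents.} J. Reine Angew. Math. 590 (2006), 67--88.

\bibitem[Se-1992]{seip} Seip, K., {\it Density theorems for sampling and interpolation in the Bargmann-Fock space I.} J. Reine Angew. Math. 429 (1992), 91--106.

\bibitem[SW-1992]{sw} Seip, K.; Wallst\'en, R., {\it Density theorems for sampling and interpolation in the Bargmann-Fock space II.} J. Reine Angew. Math. 429 (1992), 107--113.

\bibitem[Sk-1972]{skoda} Skoda, H., {\it Sous-ensembles analytiques d'ordre fini ou infini dans $\C^n$.} Bull. Soc. Math. France 100 (1972), 353--408.

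\bibitem[WZ-2026]{wz} Wang, X.; Zhang, L., {\it On the uniform flatness of polynomial graphs.} arXiv:2609.15599.

\end{thebibliography}
\end{document}
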